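\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Distance-Regular Antipodal Covers of Complete Graphs\\ with $\delta=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil and Hensel proved in 1992 that, for fixed $r$ and fixed
$\delta=a_1-c_2$, there are only finitely many distance-regular antipodal
$r$-fold covers of complete graphs unless $\delta$ is $-2$, $0$ or $2$.
Infinite families with fixed $r>2$ have long been known for $\delta=-2$ and
for $\delta=0$. We show that they also exist for $\delta=2$. We construct a
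distance-regular graph with intersection array
$\{s^2-1,(r-1)c,1;1,c,s^2-1\}$, $c=(s^2-4)/r$, whenever $s\geq4$ is a power
of $2$ and $r$ is an even divisor of $s+2$. This gives an infinite family for
each of infinitely many indices $r=6,10,18,22,26,\ldots$. The graphs admit an
elementary abelian group acting regularly on the fibres. In the other
direction, we prove that infinitely many $r$-fold covers with $\delta=2$ can
admit such a group only if $r\equiv2\pmod4$.
\end{abstract}

\section{Introduction}

Let $n$ and $r\geq2$ be positive integers. A graph $X$ is a \emph{cover of
$K_n$ of index $r$} if its vertex set is partitioned into $n$ independent sets
of size $r$, called \emph{fibres}, so that the edges between any two fibres
form a perfect matching. We call $X$ an \emph{$(n,r,c)$-cover} if, in
addition, any two non-adjacent vertices in different fibres have exactly
$c\geq1$ common neighbours. The $(n,r,c)$-covers are precisely the antipodal
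distance-regular graphs of diameter $3$, and the intersection array of such a
graph is
$$\{n-1,\,(r-1)c,\,1;\ 1,\,c,\,n-1\};$$
see \cite{gh}, and \cite{bcn,dkt} for background. Two adjacent vertices have
$a_1=n-2-(r-1)c$ common neighbours. Following \cite{gh}, we put
$$\delta=a_1-c=n-2-rc.$$

It is convenient to describe covers by matrices. Identify the vertex set of a
cover $X$ with $V\times F$, where $|V|=n$, $|F|=r$, and the fibres are the
sets $\{x\}\times F$. The adjacency matrix $A$ of $X$ is then a block matrix
with zero diagonal blocks, whose off-diagonal blocks are permutation matrices
$P_{xy}$ satisfying $P_{yx}=P_{xy}^{\top}$. Let $W\subset\C^F$ be the space of
vectors with coordinate sum zero. Every $P_{xy}$ preserves $W$, and we denote
by $B$ the restriction of $A$ to $\C^V\otimes W$. The following
characterization is standard (cf.\ \cite{gh,cgsz}).

\begin{Proposition}\label{crit}
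Let $\delta<n-2$ be an integer. A cover $X$ of $K_n$ of index $r$ is an
$(n,r,c)$-cover with $c=(n-2-\delta)/r$ if and only if
\begin{equation}\label{quad}
B^2=\delta B+(n-1)I.
\end{equation}
\end{Proposition}

\begin{proof}
The diagonal blocks on the two sides of (\ref{quad}) always agree. For
$x\neq y$, let $N_{xy}=\sum_{z\neq x,y}P_{xz}P_{zy}$. The $(u,v)$ entry of
$N_{xy}$ is the number of common neighbours of $(x,u)$ and $(y,v)$, and every
row of $N_{xy}$ has sum $n-2$. So $X$ is an $(n,r,c)$-cover if and only if
$N_{xy}=cJ+\delta P_{xy}$ for all $x\neq y$, where $J$ is the all-one matrix.
The two sides of this equation agree on the all-one vector, since
$rc+\delta=n-2$. They agree on $W$ exactly when the $(x,y)$ blocks in
(\ref{quad}) agree.
\end{proof}

The importance of $\delta$ comes from the following theorem.

\begin{Theorem}[{Godsil and Hensel \cite[Theorem 3.6]{gh}}]\label{finite}
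For fixed $r$ and $\delta$, there are only finitely many feasible parameter
sets $(n,r,c)$, and hence only finitely many $(n,r,c)$-covers, unless
$\delta\in\{-2,0,2\}$.
\end{Theorem}

Two of the three exceptions are known to be necessary for many values of $r$.
For every $r$, Mathon's $(q+1,r,(q-1)/r)$-covers \cite[Section 12.5]{bcn} form
an infinite family with $\delta=0$. For every prime power $r$, the Thas--Somma
$(r^{2j},r,r^{2j-1})$-covers (see \cite{gh}) form an infinite family with
$\delta=-2$. The later families of de Caen, Mathon and Moorhouse \cite{cmm},
of de Caen and Fon-Der-Flaass \cite{cf}, and of Klin and Pech \cite{kp} have
$\delta=-2$ as well.

Much less is known when $\delta=2$. If $r=2$, complementing every matching
changes the sign of $\delta$, so there are infinitely many examples. This
operation is not available for $r>2$. Deleting a spread from a generalized
quadrangle of order $(s+1,s-1)$, $s=2^k$, gives an $(s^2,s+2,s-2)$-cover
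\cite{br}. Here $\delta=2$, but one obtains only a single parameter set for
each index $r=2^k+2$. As far as we know, the following question has remained
open.
\begin{quote}
\emph{Is there an integer $r>2$ for which there are infinitely many
$(n,r,c)$-covers with $\delta=2$?}
\end{quote}

Let us record some restrictions on such covers. When $\delta=2$, equation
(\ref{quad}) becomes
\begin{equation}\label{delta2}
(B-I)^2=nI,\qquad n=rc+4.
\end{equation}
Thus $B-I$ has eigenvalues $\pm\sqrt n$ and trace $-n(r-1)\neq0$, so $n$ is a
square. The neighbourhood of a vertex induces a regular graph of valency
$a_1=c+2$ on $n-1$ vertices. Hence $c$ is even when $n$ is even, and so
\begin{equation}\label{mod8}
4\mid r\quad\Longrightarrow\quad n\equiv4\pmod 8.
\end{equation}
Also, no odd prime divides both $r$ and $n$. This is very different from the
case $\delta=-2$, where $n=rc$ and generalized Hadamard matrices can be used
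\cite{kp}.

In Section 2 we answer the question in the affirmative. We construct an
$(s^2,r,(s^2-4)/r)$-cover from any affine plane of order $s\geq4$ and any even
divisor $r$ of $s+2$. It follows that there are infinitely many covers with
$\delta=2$ for $r=6$, and more generally for $r=2m$ whenever $m$ divides a
number $2^j+1$, $j\geq1$. The construction is elementary. It develops an idea
of Wallis \cite{wa} and Fon-Der-Flaass \cite{fdf}, who joined copies of an
affine plane along parallel classes of lines.

We say that $X$ is a \emph{translation cover over $G$} if $G$ is an abelian
group of automorphisms of $X$ acting regularly on the set of fibres; in
particular $|G|=n$. The covers that we obtain from Desarguesian planes are
translation covers over elementary abelian groups. In Section 3 we prove that,
among covers with this symmetry, an infinite family with $\delta=2$ and fixed
index $r$ can exist only if $r\equiv2\pmod4$.

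We finish this section with the tools needed in Section 3. Let $G$ be a finite
abelian group, written additively, with character group $\hat G$ and principal
character $\chi_0$. For $f:G\to\C$ and $\chi\in\hat G$, put
$\hat f(\chi)=\sum_{x\in G}f(x)\chi(x)$. We will use the inversion formula and
Parseval's identity,
$$f(x)=\frac1{|G|}\sum_{\chi\in\hat G}\hat f(\chi)\overline{\chi(x)},\qquad
\sum_{\chi\in\hat G}|\hat f(\chi)|^2=|G|\sum_{x\in G}|f(x)|^2,$$
as well as the uncertainty principle: $|\supp f|\cdot|\supp\hat f|\geq|G|$ if
$f\neq0$. For a subgroup $K$ of $G$, we write $K^{\perp}$ for the group of
characters that are principal on $K$. If $f$ is constant on the cosets of $K$,
then $\supp\hat f\subseteq K^{\perp}$. The indicator function of a set $S$ is
denoted by $1_S$. We also need the finite form of the quantitative idempotent
theorem.

\begin{Theorem}[Green and Sanders \cite{gs}]\label{idem}
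For every $M>0$ there is a number $L(M)$ with the following property. If $G$
is a finite abelian group and $f:G\to\Z$ satisfies
$\frac1{|G|}\sum_{\chi\in\hat G}|\hat f(\chi)|\leq M$, then
$$f=\sum_{j=1}^{L}\epsilon_j1_{x_j+H_j}$$
for some $L\leq L(M)$, signs $\epsilon_j=\pm1$, elements $x_j\in G$ and
subgroups $H_j\leq G$.
\end{Theorem}

\section{A construction of $(s^2,r,(s^2-4)/r)$-covers}

In this section $r$ is even. We begin with the classical one-factorization of
$K_r$, stated in terms of matrices.

\begin{Lemma}\label{fact}
There are symmetric $r\times r$ permutation matrices $T_1,\ldots,T_{r-1}$ such
that $I+T_1+\cdots+T_{r-1}=J$.
\end{Lemma}

\begin{proof}
Let $F=\Z_{r-1}\cup\{\infty\}$. For $i\in\Z_{r-1}$, let $T_i$ be the matrix of
the involution that interchanges $i$ and $\infty$ and maps $u$ to $2i-u$ for
$u\neq i,\infty$. Since $r-1$ is odd, these involutions have no fixed points,
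and any two elements of $F$ are interchanged by exactly one of them.
\end{proof}

Let $V$ be the point set of an affine plane of order $s\geq4$, with parallel
classes $\mathcal C_0,\ldots,\mathcal C_s$. Suppose that $r$ divides $s+2$, and
write $s+2=tr$. Since
$$s+1=t(r-1)+(t-1),$$
we can choose a list $Q_0,\ldots,Q_s$ of permutation matrices in which each of
$T_1,\ldots,T_{r-1}$ occurs $t$ times and $I$ occurs $t-1$ times. Then
\begin{equation}\label{Qsum}
Q_i=Q_i^{\top},\qquad Q_i^2=I,\qquad \sum_{i=0}^sQ_i=tJ-I.
\end{equation}
Define a graph $X$ on $V\times F$ as follows. The vertices $(x,u)$ and $(y,v)$
are adjacent if and only if $x\neq y$ and the $(u,v)$ entry of $Q_i$ is $1$,
where $\mathcal C_i$ is the parallel class of the line through $x$ and $y$. As
the $Q_i$ are symmetric permutation matrices, $X$ is a cover of $K_{s^2}$ of
index $r$.

\begin{Theorem}\label{main}
Suppose that there is an affine plane of order $s\geq4$, and let $r$ be an
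even divisor of $s+2$. Then $X$ is an $(s^2,r,(s^2-4)/r)$-cover. In
particular, $X$ is an antipodal distance-regular graph of diameter $3$ with
$\delta=2$.
\end{Theorem}

\begin{proof}
For $0\leq i\leq s$, let $E_i$ be the matrix indexed by $V\times V$ whose
$(x,y)$ entry is $1$ if some line of $\mathcal C_i$ contains both $x$ and $y$,
and $0$ otherwise. Its diagonal entries are $1$. Every line has $s$ points,
two non-parallel lines meet in one point, and two distinct points lie on one
line. These three facts give
\begin{equation}\label{plane}
E_i^2=sE_i,\qquad E_iE_j=J\quad(i\neq j),\qquad \sum_{i=0}^sE_i=sI+J.
\end{equation}
The adjacency matrix of $X$ is $A=\sum_{i}(E_i-I)\otimes Q_i$. Let $R_i$ be
the restriction of $Q_i$ to $W$. By (\ref{Qsum}), we have $R_i^2=I$ and
$\sum_iR_i=-I$. It follows that
$$B=\sum_{i=0}^s(E_i-I)\otimes R_i=I+\sum_{i=0}^sE_i\otimes R_i,$$
and that
$$\sum_{i\neq j}R_iR_j=\Big(\sum_iR_i\Big)^2-\sum_iR_i^2=I-(s+1)I=-sI.$$
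Using (\ref{plane}), we obtain
\begin{align*}
(B-I)^2&=\sum_iE_i^2\otimes R_i^2+\sum_{i\neq j}E_iE_j\otimes R_iR_j\\
&=s(sI+J)\otimes I+J\otimes(-sI)\\
&=s^2I.
\end{align*}
Hence $B^2=2B+(s^2-1)I$. Since $2<s^2-2$, Proposition~\ref{crit} shows that
$X$ is an $(s^2,r,(s^2-4)/r)$-cover.
\end{proof}

\begin{Corollary}\label{family}
Let $r=2m$, where $m$ divides $2^j+1$ for some $j\geq1$. Then there are
infinitely many $(n,r,c)$-covers with $\delta=2$, and they can be chosen to be
translation covers over elementary abelian $2$-groups. In particular, this
holds for $r=2p$, where $p$ is any prime with $p\equiv3$ or $5\pmod8$.
\end{Corollary}

\begin{proof}
Let $i$ be an odd positive integer and put $s=2^{ij+1}\geq4$. Since $2^j+1$
divides $2^{ij}+1$, the integer $r$ divides $s+2$. Apply Theorem~\ref{main} to
the Desarguesian plane on $V=\mathbb F_s^2$. The translations of the plane fix
every parallel class. So the maps $(x,u)\mapsto(x+a,u)$, $a\in V$, are
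automorphisms of $X$, and they form an elementary abelian group acting
regularly on the fibres. Finally, if $p\equiv3$ or $5\pmod8$, then $2$ is a
non-square modulo $p$, and so $p$ divides $2^{(p-1)/2}+1$.
\end{proof}

\noindent\textbf{Remarks.} (1) When $s$ is a power of $2$ and $2<r<s+2$, we
know of no earlier graph with the parameters in Theorem~\ref{main}. The first
few such parameter sets are
$$(256,6,42),\quad(4096,6,682),\quad(4096,22,186),\quad(16384,10,1638).$$
The smallest graph has $1536$ vertices and intersection array
$\{255,210,1;1,42,255\}$.

(2) Suppose that $t=1$. Then any two copies $V\times\{u\}$ and $V\times\{v\}$
of the plane are joined along a single parallel class. Turning the fibres into
cliques gives a strongly regular graph with parameters $(s^2(s+2),s(s+1),s,s)$
of the kind constructed by Wallis \cite{wa} and Fon-Der-Flaass \cite{fdf}. So
this case is not new. For $t>1$, two different copies are joined along $t$
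parallel classes, and each copy is joined to itself along $t-1$ classes.

(3) A standard way to lower the index without changing $\delta$ is to take a
quotient \cite{gh}. One might try to deduce Theorem~\ref{main} from the case
of index $s+2$ by partitioning a set of size $s+2$ into $r$ blocks of size
$t>1$ that are permuted by all the involutions of a one-factorization. No such
partition exists when $s=2^k$. Indeed, the involution interchanging two
elements of a block would act on that block without fixed points, whereas
$t=(2^k+2)/r$ is odd.

\section{Non-existence of translation covers of odd index with $\delta=2$}

Lemma~\ref{fact} fails for odd $r$, because an involution on a set of odd size
has a fixed point. In this section we show that the obstruction persists for
translation covers in general, provided that the group has odd order or is
elementary abelian. The first step is to extract an integer-valued function
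from the cover.

\begin{Lemma}\label{trace}
Let $r=2h+1\geq3$, and let $G$ be an abelian group of odd order or an
elementary abelian $2$-group. Suppose that an $(s^2,r,c)$-cover with
$\delta=2$ is a translation cover over $G$. Then there are functions
$f:G\to\Z$ and $e:\hat G\to\Z$ such that
\begin{enumerate}
\item[(i)] $f(0)=-h$, and $0\leq f(x)=f(-x)\leq h$ for all $x\neq0$;
\item[(ii)] $\hat f(\chi)=s\,e(\chi)$ and $|e(\chi)|\leq h$ for all
$\chi\in\hat G$;
\item[(iii)] $\sum_{x\neq0}f(x)\leq h(s+1)$ and
$\sum_{\chi}e(\chi)^2\leq h^2(s+2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F$ be a fibre, and give the image of $u\in F$ under $x\in G$ the label
$(x,u)$. This identifies the vertex set with $G\times F$ in such a way that
$P_{xy}=P(y-x)$ depends only on $y-x$. We have $P(-x)=P(x)^{\top}$. For
$\chi\in\hat G$, the operator $B-I$ preserves $\chi\otimes W$ and acts on it
as
$$M(\chi)=-I+\sum_{x\neq0}\chi(x)P(x)|_W.$$
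By (\ref{delta2}), $M(\chi)^2=s^2I$. Since $\dim W=2h$, it follows that
$\tr M(\chi)=2s\,e(\chi)$ for an integer $e(\chi)$ with $|e(\chi)|\leq h$.
Define
$$f(0)=-h,\qquad f(x)=\tfrac12\tr\big(P(x)|_W\big)=\tfrac12\big(\tr P(x)-1\big)
\quad(x\neq0).$$
Then $\hat f(\chi)=\frac12\tr M(\chi)$, which gives (ii). For $x\neq0$ we have
$2f(x)\in\Z$, $f(x)=f(-x)$ and $-\frac12\leq f(x)\leq h$. So (i) will follow
once we know that $f(x)$ is an integer.

If $G$ is an elementary abelian $2$-group, then $P(x)$ is symmetric. The
corresponding permutation has order at most $2$, and $r$ is odd, so it has an
odd number of fixed points. Hence $f(x)\in\Z$. If $G$ has odd order, the
inversion formula gives $sf(x)=\sum_\chi e(\chi)\overline{\chi(x)}$. Thus the
rational number $sf(x)$ is an algebraic integer, and so it is an integer.
Since $s$ is odd and $2f(x)\in\Z$, we again have $f(x)\in\Z$.

Finally, $\sum_{x\neq0}f(x)=h+s\,e(\chi_0)\leq h(s+1)$. By Parseval's
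identity,
$$\sum_\chi e(\chi)^2=\sum_xf(x)^2\leq h^2+h\sum_{x\neq0}f(x)\leq h^2(s+2).$$
This proves (iii).
\end{proof}

For $r=3$ the lemma leads directly to a contradiction.

\begin{Theorem}\label{three}
No $(n,3,c)$-cover with $\delta=2$ is a translation cover over an abelian
group of odd order or over an elementary abelian $2$-group.
\end{Theorem}

\begin{proof}
Suppose that there is such a cover. Write $n=s^2$, and keep the notation of
Lemma~\ref{trace} and its proof, with $h=1$. Then $f=1_D-1_{\{0\}}$, where
$D=-D$, $0\notin D$ and $|D|\leq s+1$. Since $e^3=e$, we have
$\hat f^{\,3}=s^2\hat f$. Hence $f*f*f=s^2f$, where $*$ denotes convolution.
Evaluating both sides at $0$, we find that
$$N-3|D|-1=-s^2,$$
where $N\geq0$ is the number of ordered triples in $D$ with sum $0$. Therefore
$s^2\leq3|D|+1\leq3s+4$, and so $s\leq4$. As $s^2=3c+4$ with $c\geq1$, we must
have $s=4$ and $|D|=5$. Then $e(\chi_0)=1$, so $M(\chi_0)=4I$. The integer
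matrix $\sum_{x\neq0}P(x)$ thus acts as $5$ on $W$ and as $15$ on the all-one
vector. It is therefore equal to $5I+\frac{10}3J$, a contradiction.
\end{proof}

For larger odd $r$ we use Theorem~\ref{idem}. The idea is that $f$ must be a
sum of boundedly many pieces, each periodic under a subgroup of order about
$s$. Different pieces hardly overlap, so each piece is non-negative, and this
is incompatible with $f(0)<0$.

\begin{Theorem}\label{odd}
Let $r\geq3$ be odd. Then only finitely many $(n,r,c)$-covers with $\delta=2$
are translation covers over an abelian group of odd order or over an
elementary abelian $2$-group.
\end{Theorem}

\begin{proof}
Suppose not. By Lemma~\ref{trace}, there is a sequence of pairs $(G,f)$, with
$|G|=s^2\to\infty$, satisfying (i)--(iii) for a fixed $h\geq1$. All asymptotic
notation below refers to this sequence, and we pass to subsequences freely.
Since $f$ and $e$ are integer-valued, (i)--(iii) give
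\begin{equation}\label{small}
|\supp f|=O(s),\qquad|\supp\hat f|=O(s),
\end{equation}
and
$$\frac1{|G|}\sum_\chi|\hat f(\chi)|=\frac1s\sum_\chi|e(\chi)|
\leq\frac{h^2(s+2)}s\leq2h^2.$$
By Theorem~\ref{idem}, we may assume that
$f=\sum_{j=1}^L\epsilon_j1_{x_j+H_j}$ with $L$ fixed. We may also assume that,
for each pair $(i,j)$, the index $[H_i:H_i\cap H_j]$ is either bounded or tends
to infinity. Write $i\preceq j$ in the first case. This relation is reflexive,
and it is transitive because
$$[H_i:H_i\cap H_k]\leq[H_i:H_i\cap H_j]\,[H_j:H_j\cap H_k].$$
It therefore induces a partial order on the classes of the equivalence
relation ``$i\preceq j$ and $j\preceq i$''. For each class $a$, put
$$K_a=\bigcap_{j\in a}H_j,\qquad f_a=\sum_{j\in a}\epsilon_j1_{x_j+H_j}.$$
The subgroup $K_a$ has bounded index in $H_j$ for every $j\in a$. Hence $f_a$
is constant on the cosets of $K_a$, and is supported on boundedly many of
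them. Moreover, $[K_a:K_a\cap K_b]$ is bounded if $a\preceq b$ and tends to
infinity otherwise. We may assume that each $f_a$ is identically zero either
for all terms of the sequence or for none. Discard the classes of the first
kind. Then $f=\sum_af_a$, and at least one class remains because $f(0)\neq0$.
In what follows only the remaining classes are considered.

\smallskip
\emph{Step 1: if $a$ is maximal, then $f=f_a$ at all but $o(|K_a|)$ points of
each coset of $K_a$, and $|K_a|=O(s)$.}
For $b\neq a$ we have $a\not\preceq b$, so $|K_a\cap K_b|=o(|K_a|)$. A coset of
$K_b$ meets a coset of $K_a$ in at most $|K_a\cap K_b|$ points. Hence
$\supp f_b$ contains only $o(|K_a|)$ points of any coset of $K_a$, which proves
the first assertion. Applying it to a coset on which $f_a\neq0$, we get
$|\supp f|\geq(1-o(1))|K_a|$. The second assertion now follows from
(\ref{small}).

\smallskip
\emph{Step 2: if $a$ is minimal, then $s=O(|K_a|)$.}
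For $b\neq a$ we have $b\not\preceq a$, so
$$[K_a^{\perp}:K_a^{\perp}\cap K_b^{\perp}]=[K_a+K_b:K_a]
=[K_b:K_a\cap K_b]\to\infty.$$
As $\supp\hat f_b\subseteq K_b^{\perp}$, we have $\hat f=\hat f_a$ at all but
$o(|K_a^{\perp}|)$ points of $K_a^{\perp}$. On the other hand,
$\supp\hat f_a\subseteq K_a^{\perp}$, and the uncertainty principle gives
$$|\supp\hat f_a|\geq\frac{|G|}{|\supp f_a|}\geq\gamma\,|K_a^{\perp}|$$
for some constant $\gamma>0$. Hence
$|\supp\hat f|\geq(\gamma-o(1))|K_a^{\perp}|$. By (\ref{small}),
$s^2/|K_a|=|K_a^{\perp}|=O(s)$, as required.

\smallskip
\emph{Step 3: every class is maximal.}
If $a\preceq b$, then $|K_a|=O(|K_b|)$. Every class lies above a minimal class
and below a maximal one. So, by Steps 1 and 2, each $|K_a|/s$ lies between two
positive constants. If $a\preceq b$, it follows that
$$[K_b:K_a\cap K_b]=\frac{|K_b|}{|K_a|}\,[K_a:K_a\cap K_b]$$
is bounded. Thus $b\preceq a$, and $a=b$.

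\smallskip
Now let $a$ be any class. By Step 3, $a$ is maximal and $|K_a|\to\infty$. By
Step 1, when $s$ is large there is an element $x\in K_a\setminus\{0\}$ with
$f(x)=f_a(x)$. Since $f_a$ is constant on $K_a$, we obtain
$f_a(0)=f_a(x)=f(x)\geq0$. Summing over all classes gives $f(0)\geq0$. This
contradicts $f(0)=-h$.
\end{proof}

We can now combine the results of this section with the observations in the
introduction.

\begin{Theorem}\label{summary}
Let $r\geq2$. If infinitely many $(n,r,c)$-covers with $\delta=2$ are
translation covers over elementary abelian groups, then $r\equiv2\pmod4$. For
$r\leq13$, there are infinitely many such covers if and only if
$r\in\{2,6,10\}$.
\end{Theorem}

\begin{proof}
Odd $r$ is excluded by Theorem~\ref{odd}. If $4\mid r$, then $n>4$ by
(\ref{delta2}) and $n\equiv4\pmod8$ by (\ref{mod8}). So $n$ is not a prime
power, and there is no elementary abelian group of order $n$. The covers with
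$r=2,6,10$ are supplied by Corollary~\ref{family}.
\end{proof}

\section{Conclusion}

The exception $\delta=2$ in the finiteness theorem of Godsil and Hensel is
necessary for infinitely many indices $r>2$, the smallest of which in our
construction is $r=6$. Thus each of the three exceptional values of $\delta$
is attained by infinite families of distance-regular covers of fixed index
greater than $2$.

We have not determined all the indices for which $\delta=2$ occurs infinitely
often. For translation covers over elementary abelian groups, the first index
that our results leave undecided is $r=14$. Without any assumption on
automorphisms, we do not know the answer for any odd $r$, or for any $r$
divisible by $4$.

\end{document}
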